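# Existence of the synchronization transition in dipole-coupled two-level systems with positional disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-1/2 dipoles that occupy each site of a square lattice with probability $p$, in thermal equilibrium at the energy deposited by a Ramsey pulse. Kwasigroch and Cooper predicted, within a random phase approximation, that this state undergoes a transition to long-range phase coherence as $p$ increases. We prove that the transition exists in the full quantum XY model with quenched disorder. The order parameter converges almost surely to a continuous function of $p$, which vanishes for $p\le0.03$ and is positive on an interval ending at $p=1$. For the XXZ model with anisotropy $\lambda$, we prove order when $1-\lambda\le c\sqrt p$ and its absence when $1-\lambda\ge C\sqrt p$. This establishes a recently predicted square-root law. The main tool is a bound on the coherence that can be lost beyond a given length scale, valid for every arrangement of the spins. Thermalization of the unitary dynamics is not proved.

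## I. Introduction

A Ramsey pulse prepares an ensemble of two-level systems with a common phase. Dipolar exchange can destroy this phase or, in two dimensions, lock it. Kwasigroch and Cooper [1] studied the competition on a randomly filled lattice. Using a random phase approximation (RPA), they found a synchronization transition at filling $p_c\simeq0.15$, and they identified it with the ordering transition of the thermal state at the energy of the pulse. The same thermal criterion now underlies the theory of scalable spin squeezing [2].

Later work has refined the phase diagram numerically. Kaplan-Lipkin et al. [3] performed quantum Monte Carlo calculations for the diluted XXZ model down to $p=0.05$. They argued that close pairs of spins heat the sample, so that the boundary obeys $1-\lambda\sim\sqrt p$ as $p\to0$, although it appears linear at the fillings they could simulate. Related semiclassical and scaling analyses are given in Refs. [4,5].

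To our knowledge, order has not been proved in this model for any $p<1$. Reflection positivity [6–8] handles the full lattice, but quenched vacancies destroy it. Results for diluted classical rotors [9] use monotonicity in the couplings, which is unavailable for quantum spins [10]. Recent proofs of quantum order concern the isotropic ferromagnet in three or more dimensions [11] and weakly non-uniform antiferromagnets [12].

Here we prove the existence and continuity of the transition, and the square-root law. We proceed one length scale at a time, in the spirit of Dyson's and Berger's work on long-range models [13]. At each scale a weak part of the dipolar tail is treated by mean-field theory, as in the Lebowitz–Penrose limit [14]. We control the error by measuring a random sample of spins, a device borrowed from product-state approximations [15].

## II. Model

Each site of $\mathbb Z^2$ is occupied independently with probability $p>0$. Let $V$ be the set of occupied sites in $\{1,\dots,L\}^2$, where $L$ is a power of two, and let $N=|V|$. In terms of Pauli matrices $\boldsymbol\sigma_i=(X_i,Y_i,Z_i)$,

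$$H=-\sum_{i<j\in V}J_{ij}\,(X_iX_j+Y_iY_j+\lambda Z_iZ_j),\qquad J_{ij}=|i-j|^{-3},\tag{1}$$

with $-1\le\lambda<1$. The Hamiltonian of Ref. [1] is $-J_0H/2$ at $\lambda=0$, so its negative temperatures are positive here. We write $w_i=\sum_jJ_{ij}$, and use the standard lattice sums

$$\bar J=\sum_{x\ne0}|x|^{-3}=9.0336\ldots,\qquad Q=\sum_{x\ne0}|x|^{-6}=4.6589\ldots$$

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

### A. Ramsey ensemble and order parameter

The pulse prepares the state with all $X_i=1$, whose energy is $E_R=-\sum_{i<j}J_{ij}$. This state is not an eigenstate, so $E_R$ lies strictly between the ground-state energy $E_0$ and zero. Hence there is a unique temperature $T_R>0$ at which $\langle H\rangle=E_R$. We call the Gibbs state $\rho_R$ at this temperature the *Ramsey ensemble*. It maximizes the entropy at the initial values of $\langle H\rangle$ and $\langle\sum_iZ_i\rangle$. As in Ref. [1], the order parameter is

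$$\Delta_L=\frac1{4N^2}\sum_{i\neq j}\langle X_iX_j+Y_iY_j\rangle .$$

**Theorem 1.** *Let $\lambda=0$. In the Ramsey ensemble, $\Delta_L$ converges almost surely to a non-random limit $\Delta(p)$ with the following properties.*

*(a) The function $m(p)=2p\sqrt{\Delta(p)}$ satisfies $|m(p)-m(p')|\le C|p-p'|^{1/12}$.*

*(b) There is $p_+<1$ such that $\Delta(p)>0$ for all $p_+<p\le1$.*

*(c) $\Delta(p)=0$ for $p\le0.03$.*

Thus $p_c=\inf\{p:\Delta(p)>0\}$ lies in $[0.03,1)$, and order sets in continuously.

**Theorem 2.** *There are $c,C>0$ such that, for each $p\in(0,1]$ and $\lambda\in[-1,1)$, the following hold almost surely.*

*(a) In the Ramsey ensemble, $\liminf\Delta_L\ge0.003$ if $1-\lambda\le c\sqrt p$, and $\Delta_L\to0$ if $1-\lambda\ge C\sqrt p$.*

*(b) In the Gibbs state at temperature $T$, $\liminf\Delta_L\ge0.003$ if $1-\lambda\le c$ and $T\le cp^{3/2}$, and $\Delta_L\to0$ if $T\ge Cp^{3/2}$.*

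### B. Known inequalities

We use three known results, which hold for arbitrary nonnegative couplings. Write $G_{ij}=\langle X_iX_j\rangle$ in a Gibbs state.

*Loop representation [16].* For $|\lambda|\le1$, the Gibbs state of (1) is represented by Poisson links of rate $2J_{ij}$ on the time interval $[0,1/T]$, weighted by $2^{\#\text{loops}}$. The correlation $G_{ij}$ is the probability that $i$ and $j$ share a loop at time zero, and

$$|\langle Z_iZ_j\rangle|\le G_{ij}.\tag{2}$$

Adding a link changes the number of loops by at most one, so the links are dominated by a Poisson process of twice the rate [17]. Therefore

$$G_{ij}\le\sum_{\omega:i\to j}\ \prod_{kl\in\omega}\tau_{kl},\qquad\tau_{kl}=\min(1,4J_{kl}/T),\tag{3}$$

where $\omega$ runs over self-avoiding paths of occupied sites.

*Griffiths inequalities [18].* Suppose $-H$ is a nonnegative combination of products of $X$'s and products of $Y$'s. Then the expectation of a product of $X$'s increases with the coefficients of the first kind and decreases with those of the second. For $\lambda=0$, deleting the $YY$ terms and applying Fisher's bound for the Ising model [19] gives (3) with $\tau_{kl}=\tanh(J_{kl}/T)$.

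For either choice of $\tau$, we can extend the paths to all occupied sites of $\mathbb Z^2$ and apply the ergodic theorem. If $s=p\sum_{x\ne0}\tau_{0x}<1$, then almost surely

$$\limsup_{L\to\infty}L^{-2}\sum_{i,j\in V}G_{ij}\le\frac p{1-s},\tag{4}$$

uniformly over all higher temperatures. In particular $\Delta_L\to0$.

*Lee–Yang theorem [20].* Suppose that on every bond the $XX$ coupling is ferromagnetic and at least as large as the absolute values of the $YY$ and $ZZ$ couplings. Then $\operatorname{Tr}\exp[-(H-\sum_ih_iX_i)/T]\ne0$ whenever all $\operatorname{Re}h_i>0$.

## III. Mean-Field Theory with Controlled Errors

This section is deterministic, and allows general couplings $J_{ij}\ge0$ in (1). The free energy of a state $\sigma$ is $F(\sigma)=\operatorname{Tr}\sigma H-TS(\sigma)$. Its minimum is $F_*=F_*[H]=-T\ln\operatorname{Tr}e^{-H/T}$.

### A. Block decoupling

For a set $B$ of spins, let $\mathbf M_B=\sum_{i\in B}(X_i,Y_i)$, and let $M_B^\theta$ be its component at angle $\theta$. In a given state, define

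$$\boldsymbol\mu_B=\langle\mathbf M_B\rangle,\qquad v_B=\langle|\mathbf M_B|^2\rangle-|\boldsymbol\mu_B|^2,\qquad a_B=\frac14\int_0^{2\pi}\langle|M_B^\theta|\rangle\,d\theta .$$

The quantity $a_B$ measures the length of the block spin regardless of its direction. Spin components at a fixed angle commute. Hence $a_B$ is subadditive over disjoint sets, and changes by at most $\pi/2$ when a spin is added to $B$. Also, since the angular average of $\operatorname{Var}M_B^\theta$ is $v_B/2$,

$$|\boldsymbol\mu_B|\le a_B\le|\boldsymbol\mu_B|+\tfrac\pi2\sqrt{v_B/2}.\tag{5}$$

Fix a subset $U\subseteq V$. For a power of two $\ell\le L$, tile the box with $(L/\ell)^2$ squares of side $\ell$. Their nonempty intersections with $U$ are the *blocks of scale $\ell$*. Put $A_\ell=\sum_Ba_B$, summed over these blocks. By subadditivity, $A_\ell$ decreases with $\ell$.

We assume that, for some $\nu>0$ and $\vartheta\ge1$,

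$$|U|\le\nu L^2,\qquad 3w_i+T\le\vartheta\nu^{3/2}\ \ (i\in U),\qquad J_{ij}\ge|i-j|^{-3}\ \text{within each block}.\tag{6}$$

Let $\ell\ge2$ and $K=1/(6\ell^3)$, and define $H_0$ by

$$H=H_0-K\sum_B|\mathbf M_B|^2 .$$

The in-plane couplings of $H_0$ are nonnegative, because $J_{ij}\ge2K$ within a block. The corresponding mean-field functional is

$$\Phi(r)=F_*\Big[H_0-2K\sum_Br_BM_B^x\Big]+K\sum_Br_B^2 .$$

The operator inequality $2r_BM_B^x\le|\mathbf M_B|^2+r_B^2$ shows that $\Phi\ge F_*$.

**Lemma 1.** *For a state $\sigma$, put $r_B=\sum_{b\subset B}|\boldsymbol\mu_b|$, where $b$ runs over the blocks of scale $\ell/2$ in $B$. Then*

$$F(\sigma)\ge\Phi(r)+K\sum_B\big(r_B^2-|\boldsymbol\mu_B|^2-v_B\big).$$

*Proof.* Choose unit vectors $\mathbf e_b$ along $\boldsymbol\mu_b$. The variational principle gives

$$\operatorname{Tr}\sigma H_0-TS(\sigma)-2K\sum_Br_B^2\ \ge\ F_*\Big[H_0-2K\sum_Br_B\sum_{b\subset B}\mathbf e_b\cdot\mathbf M_b\Big].$$

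Write minus the Hamiltonian on the right in the $Z$ basis, adding a constant to make its diagonal positive. Turning every $\mathbf e_b$ to the $x$ direction replaces each matrix element by its modulus. Expanding the exponential shows that this can only increase the partition function (the diamagnetic inequality). The right side is therefore at least $\Phi(r)-K\sum_Br_B^2$. Substituting the definition of $H_0$ gives the claim. ∎

### B. Removing fluctuations by sampling

Lemma 1 penalizes misaligned sub-blocks only when the variances $v_B$ are small. We reduce them by a measurement.

Suppose $R=\ell\sqrt\nu\ge2$, and put $q=R^{-3/2}$. Independently for each spin of $U$, measure $X$ with probability $q$, measure $Y$ with probability $q$, and otherwise do nothing. Starting from a state $\rho$, let $\rho_z$ be the state conditioned on the choices and their outcomes. Let $\mathbb E$ denote the average over both. Below, $\boldsymbol\mu_B$, $v_B$ and $r_B$ are evaluated in $\rho_z$.

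**Lemma 2.** *Under (6), every state $\rho$ satisfies*

$$K\sum_B\mathbb E\,(r_B-|\boldsymbol\mu_B|)^2+\mathbb E\,\Phi(r)\le F(\rho)+14\vartheta K\nu L^2R^{3/2},\tag{7}$$

$$\Big|A_\ell(\rho)-\mathbb E\sum_B|\boldsymbol\mu_B|\Big|+\Big|A_{\ell/2}(\rho)-\mathbb E\sum_Br_B\Big|\le C\nu L^2R^{-1/4}.\tag{8}$$

*Proof.* Averaging over outcomes either preserves or removes each Pauli term of $H$. Measuring spin $i$ thus costs at most $3w_i$ in energy. It lowers the average entropy by at most $\ln2$. Hence

$$\mathbb E\,F(\rho_z)\le F(\rho)+2q\vartheta\nu^{3/2}|U|=F(\rho)+12\vartheta KR^{3/2}|U|.$$

Next let $\mathcal X$ and $\mathcal Y$ be the two samples, and let $B\subseteq U$ be any set. Given $\mathcal Y$, each remaining spin lies in $\mathcal X$ with probability $q'=q/(1-q)$. In $\rho_z$, the spins of $B\cap\mathcal Y$ are uncorrelated with all others and contribute $|B\cap\mathcal Y|$ to $\operatorname{Var}M_B^x$. The rest of $M_B^x$ differs by a measured number from

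$$O=\sum_{i\in B\setminus\mathcal Y}\big(1-\mathbf 1_{i\in\mathcal X}/q'\big)X_i .$$

Since $O$ commutes with the measurement, the outcome average of $\langle O^2\rangle_{\rho_z}$ is $\langle O^2\rangle_\rho$. The coefficients in $O$ are independent, with mean zero and variance $(1-2q)/q$. Thus $\mathbb E\operatorname{Var}M_B^x\le[q+(1-2q)/q]\,|B|\le|B|/q$. The same holds for $M_B^y$, so

$$\mathbb E\,v_B\le2|B|/q.\tag{9}$$

Now (7) follows from Lemma 1 and $r_B^2-|\boldsymbol\mu_B|^2\ge(r_B-|\boldsymbol\mu_B|)^2$.

The outcome-averaged state of the unmeasured spins is unchanged, so $|\mathbb E\,a_B(\rho_z)-a_B(\rho)|\le2\pi q|B|$. By (5), (9) and Cauchy–Schwarz, each term in (8) is at most $2\pi q|U|+\pi(L/\ell)\sqrt{|U|/q}$. This proves (8). ∎

**Proposition 1.** *Suppose (6) holds at scale $L$. In the Gibbs state, for every scale $\ell$ with $\ell\sqrt\nu\ge1$,*

$$0\le A_\ell-A_L\le C\sqrt\vartheta\,\nu L^2\,(\ell\sqrt\nu)^{-1/4}.$$

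*Proof.* Here $F(\rho)=F_*\le\Phi$. At any scale with $R\ge2$, (7) and Cauchy–Schwarz give

$$\mathbb E\sum_B(r_B-|\boldsymbol\mu_B|)\le\sqrt{14\vartheta}\,\nu L^2R^{-1/4}.\tag{10}$$

By (8), the loss in $A$ over that doubling is at most $C\sqrt\vartheta\,\nu L^2R^{-1/4}$. Sum over the scales $2\ell,4\ell,\dots,L$. ∎

Sufficient order at one finite scale therefore implies order across the whole sample.

### C. Stability of the XY model

Now let $\lambda=0$, $U=V$ and $\nu=1$. Call a system *admissible at scale $\ell$* if all $w_i\le\bar J$ and $J_{ij}\ge|i-j|^{-3}$ within each block.

We first bound its Ramsey temperature. Let $\mathcal H_i=\sum_jJ_{ij}(X_iX_j+Y_iY_j)$. Multiply the couplings of spin $i$ by $s\in[0,1]$, and let $f(s)$ be the resulting thermal expectation of $\mathcal H_i$. Then $f(0)=0$ and $Tf'\le\|\mathcal H_i\|^2-f^2$, so

$$\langle\mathcal H_i\rangle\le\|\mathcal H_i\|\tanh(\|\mathcal H_i\|/T).\tag{11}$$

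As $\|\mathcal H_i\|\le2w_i$, the right side is at most $4\bar Jw_i/T$. In the Ramsey ensemble $\sum_i\langle\mathcal H_i\rangle=\sum_iw_i$, and therefore $T_R\le4\bar J$. For all $T\le4\bar J$, (6) holds with $\vartheta=7\bar J$.

We next show that near-minimizers of $\Phi$ are close to one another. Put $n=\ell^2$. Let $\mathcal M_B(r)=\langle M_B^x\rangle$ in the Gibbs state that defines $\Phi(r)$. For positive $r$, the matrix $\chi_{BB'}=\partial\mathcal M_B/\partial r_{B'}$ is symmetric, and its entries are nonnegative by the Griffiths inequalities. Appendix A shows that

$$\mathcal M_B-\sum_{B'}\chi_{BB'}r_{B'}\ge\frac{\mathcal M_B^3}{2n^2}.\tag{12}$$

In particular, $\mathcal M_B(\zeta r)/\zeta$ decreases with $\zeta>0$.

**Lemma 3.** *Let $0\le r_B,r'_B\le n$, and put $\delta=\Phi(r)+\Phi(r')-2F_*$. Then*

$$\sum_B|r_B-r'_B|\le CL^2(\ell\delta/L^2)^{1/4}.$$

*Proof.* By continuity we may take all entries positive. We may also assume $\xi=\ell\delta/L^2\le1$. By symmetry it suffices to treat the blocks with $r_B>r'_B$. Call such a block good if $\mathcal M_B(r)\ge r_B/2$, and bad otherwise.

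The function $\Phi(r)-K\sum_Br_B^2$ is concave, with gradient $-2K\mathcal M$. Its tangent plane at $r$ gives

$$F_*\le\Phi(\mathcal M(r))\le\Phi(r)-K\sum_B(r_B-\mathcal M_B)^2 .$$

Hence $\sum_{\rm bad}r_B^2\le4\delta/K$, and so $\sum_{\rm bad}r_B\le CL^2\xi^{1/2}$.

For the good blocks, regard $\Phi$ as a function of $u_B=r_B^2$, so that $\partial\Phi/\partial u_B=K(1-\mathcal M_B/r_B)$. Its second derivative in a direction $\dot u_B=r_B^2y_B$ is

$$\frac K2\Big[\sum_Br_B\mathcal M_By_B^2-\sum_{B,B'}\chi_{BB'}r_Br_{B'}y_By_{B'}\Big]\ \ge\ \frac K{4n^2}\sum_B\Big(\frac{\mathcal M_B}{r_B}\Big)^3\dot u_B^2 .\tag{13}$$

We used $2y_By_{B'}\le y_B^2+y_{B'}^2$ and (12).

Follow the path $r_B(s)^2=(1-s)r_B^2+sr_B'^2$. For $s\le1/2$ we have $r(s)\ge r/\sqrt2$ in every entry. On a good block, therefore,

$$\mathcal M_B(r(s))\ge\mathcal M_B(r/\sqrt2)\ge\mathcal M_B(r)/\sqrt2\ge r_B(s)/(2\sqrt2).$$

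Since $\Phi(r(1/2))\ge F_*$, (13) yields

$$\delta\ge\int_0^1\min(s,1-s)\,\frac{d^2\Phi}{ds^2}\,ds\ge\frac{cK}{n^2}\sum_{\rm good}(r_B-r'_B)^4 .$$

Hölder's inequality gives $\sum_{\rm good}(r_B-r'_B)\le CL^2\xi^{1/4}$. ∎

**Proposition 2.** *The bound*

$$|A_{\ell/2}(\rho)-A_{\ell/2}(\rho')|\le CL^2\big(\ell^{-1/2}+\ell\varepsilon\big)^{1/4}\tag{14}$$

*holds in each of the following cases.*

*(a) The state $\rho$ is the Gibbs state at $T\le4\bar J$ of a system admissible at scale $\ell$, and $\rho'$ is any state with $F(\rho')\le F_*+\varepsilon L^2$.*

*(b) The states $\rho$ and $\rho'$ are the Ramsey ensembles of two systems admissible at scale $\ell$, and $|V\triangle V'|+\sum_{i<j}|J_{ij}-J'_{ij}|\le\varepsilon L^2$. Couplings to vacant sites count as zero.*

*Proof.* (a) Sample the two states independently, obtaining $r$ and $r'$. By (7), $\mathbb E\,\ell\delta/L^2\le\ell\varepsilon+C\ell^{-1/2}$. Apply Lemma 3, Jensen's inequality and (8).

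(b) We may assume $\varepsilon\le1$ and, exchanging the systems if necessary, $S(\rho')-|V'|\ln2\ge S(\rho)-|V|\ln2$. In $\rho'$, trace out $V'\setminus V$ and add maximally mixed spins on $V\setminus V'$. The resulting state on $V$ has entropy at least $S(\rho)$ and energy at most $E_R+3\varepsilon L^2$. Its value of $A_{\ell/2}$ differs from that of $\rho'$ by at most $\pi\varepsilon L^2/2$. Apply (a) to it. ∎

## IV. Phase Diagram

### A. Convergence, continuity and order at high filling

Let $\lambda=0$. Cut the box into cells of side $L_0\ge\ell$, with $L_0$ a power of two, and delete the couplings between different cells. Their total weight is at most $CL^2\ln L_0/L_0$.

The cut system consists of finitely many types of cell, whose frequencies converge almost surely. Its function $(\langle H\rangle_T-E_R)/L^2$ therefore converges to a non-random, strictly increasing function of $T$ that changes sign. So its Ramsey temperature converges, and its value of $A_{\ell/2}/L^2$ tends to a non-random number.

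By Propositions 1 and 2, every limit point of $A_L/L^2$ for the original system lies within $C(\ell^{-1/2}+\ell\ln L_0/L_0)^{1/4}$ of this number. Letting $L_0\to\infty$ and then $\ell\to\infty$ shows that $A_L/L^2$ converges almost surely to a non-random $m(p)$.

To relate $m$ to $\Delta$, sample at scale $\ell=L$, where there is a single block. By (7), (10) and Lemma 3, two independent runs give values of $|\boldsymbol\mu_V|$ that differ on average by $O(L^{15/8})$. The measurement changes $\langle|\mathbf M_V|^2\rangle$ by $O(qL^4)$, and $\mathbb E\,v_V=O(L^{7/2})$. With (8), this gives

$$L^{-4}\langle|\mathbf M_V|^2\rangle=(A_L/L^2)^2+O(L^{-1/8}).\tag{15}$$

Hence $\Delta_L\to m(p)^2/4p^2$.

Now couple the configurations at $p$ and $p'$ so that one contains the other. Proposition 2(b) applies with $\varepsilon=C|p-p'|$ for large $L$. Taking $\ell$ of order $|p-p'|^{-2/3}$ and using Proposition 1 proves Theorem 1(a).

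At $p=1$, consider the torus couplings $J^{\rm per}_{ij}=\sum_{y\in\mathbb Z^2}|i-j+Ly|^{-3}$. They are admissible at every scale, and differ from those of (1) by a total weight $o(L^2)$. By Propositions 1 and 2 and Eq. (15), the torus has the same limit $\Delta(1)$. Appendix B shows that this limit is at least $0.06$. Continuity now proves Theorem 1(b).

### B. Absence of order at low filling

Let $\lambda=0$, $p\le0.03$ and $T=1/6$. We have

$$\sum_{x\ne0}\tanh(6|x|^{-3})\le8+6(\bar J-4-\sqrt2)<30,$$

so (4) excludes order at this and all higher temperatures. It remains to show that $T_R>1/6$.

Fix a pair $i,j$ and delete every other $XX$ coupling. By the Griffiths inequalities, this lowers $G_{ij}$. The operators $Y_iY_j$ and $Y_k$, for $k\ne i,j$, are then conserved. Each sector is a two-level system with transverse field $J_{ij}$ and a longitudinal field of modulus at most

$$W_{ij}=\sum_{k\ne i,j\ \text{occupied}}(J_{ik}+J_{jk}),$$

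where we extend the sum to all of $\mathbb Z^2$. Hence

$$G_{ij}\ge J_{ij}\,\phi(J_{ij}^2+W_{ij}^2),\qquad\phi(z)=\frac{\tanh(6\sqrt z)}{\sqrt z}.$$

The partial-fraction expansion of $\tanh$ shows that $\phi$ is decreasing and convex.

With $\mathbb E$ now denoting the disorder average, the ergodic theorem gives $\liminf(-\langle H\rangle/L^2)\ge p^2\Sigma$, where

$$\Sigma=\sum_{x\ne0}|x|^{-6}\,\mathbb E\,\phi(|x|^{-6}+W_{0x}^2).$$

Since $-E_R/L^2\to p^2\bar J/2$, we need $\Sigma>\bar J/2$. The sum $\Sigma$ decreases with $p$, so we take $p=0.03$.

Call $k\ne0,x$ *adjacent* if it is a nearest neighbor of $0$ or $x$. There are six adjacent sites when $|x|\le\sqrt2$, and at most eight otherwise. The contribution $W'$ of the non-adjacent sites satisfies

$$\mathbb E\,W'^2\le[2p(\bar J-4)]^2+4p(1-p)(Q-4)<0.17 .$$

For $|x|=1$ we may replace $\bar J-4$ by $\bar J-4-2^{-1/2}-1/8$, and $Q-4$ by $Q-4-1/4-1/64$. This gives $\mathbb E\,W'<0.2521$ and $\mathbb E\,W'^2<0.11$. One occupied adjacent site then adds less than $1.354$ to $W$, so the conditional mean of $W^2$ is less than $2.63$.

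Conditioning on the adjacent sites and applying Jensen's inequality gives these contributions to $\Sigma$:

| Separation | Occupied adjacent sites | Lower bound |
|---|---|---|
| $1$ | none | $4(0.97)^6\phi(1.11)>3.161$ |
| $1$ | one | $24(0.03)(0.97)^5\phi(3.63)>0.323$ |
| $\sqrt2$ | none | $\tfrac12(0.97)^6\phi(0.295)>0.764$ |
| $\ge2$ | none | $(Q-\tfrac92)(0.97)^8\phi(0.186)>0.285$ |

Thus $\Sigma>4.53>\bar J/2$. This completes the proof of Theorem 1. ∎

### C. The square-root law

We now allow any $\lambda\in[-1,1)$ and put $\eta=1-\lambda$. The operator $P_{ij}=1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ is four times the singlet projector, and

$$H=E_R+\sum_{i<j}J_{ij}(P_{ij}+\eta Z_iZ_j).\tag{16}$$

Comparison with an integral gives, for all $t>0$,

$$\sum_{x\ne0}\min(1,|x|^{-3}/t)\le Ct^{-2/3}.\tag{17}$$

Fix $t_0=C_0p^{3/2}$, with an absolute constant $C_0\ge1$, such that the sum in (17) is at most $1/(4p)$ at $t=t_0$. By (4), almost surely for large $L$,

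$$\sum_{i,j\in V}G_{ij}\le2pL^2\qquad\text{for all }T\ge4t_0.\tag{18}$$

This proves the disordered half of Theorem 2(b). Both ordered halves will follow from one criterion.

Let $U$ consist of the spins of $V$ whose total coupling to the occupied sites of $\mathbb Z^2$ is at most $t_0$. By Markov's inequality and the subadditivity of $\min(1,\cdot)$, an occupied site fails this test with probability at most $1/4$. So $pL^2/2\le|U|\le2pL^2$ for large $L$, and we take $\nu=2p$.

**Lemma 4.** *There is an absolute constant $c_1>0$ such that, almost surely for large $L$, every Gibbs state with*

$$D=\sum_{i<j\in U}J_{ij}\langle P_{ij}\rangle\le c_1p^{5/2}L^2$$

*has $\Delta_L\ge0.003$.*

*Proof.* Choose a scale with $R_0\le\ell\sqrt\nu<2R_0$, where the absolute constant $R_0\ge16$ is fixed below. For a block $B$, let $D_B=\sum_{i\ne j\in B}\langle P_{ij}\rangle$. Then $\sum_BD_B\le6\ell^3D$.

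By (2), $G_{ij}\ge(1-\langle P_{ij}\rangle)/3$. Rotational symmetry gives

$$a_B=\frac\pi2\langle|M_B^x|\rangle\ge\frac{3\langle(M_B^x)^2\rangle}{2|B|}\ge\frac{|B|-D_B}2 .$$

Hence $A_\ell\ge pL^2(1/4-9c_1R_0^3)=pL^2/5$, if we choose $c_1=1/(180R_0^3)$.

If $T\ge4t_0$, then (18) and Cauchy–Schwarz would give $A_\ell\le\pi pL^2/R_0<pL^2/5$. So $T<4t_0$, and (6) holds with $\vartheta=7C_0$. For $R_0$ large enough, Proposition 1 gives $A_L\ge pL^2/8$. Since all $G_{ij}\ge0$,

$$\langle|\mathbf M_V|^2\rangle\ge\langle|\mathbf M_U|^2\rangle\ge8A_L^2/\pi^2 .$$

Thus $\Delta_L\ge1/(32\pi^2)-o(1)$, which exceeds $0.003$ for large $L$. ∎

*Order in the Ramsey ensemble.* Setting $\langle H\rangle=E_R$ in (16) gives $D\le\eta|E_R|\le5\eta p^2L^2$ for large $L$. Lemma 4 applies when $\eta\le c_1\sqrt p/5$.

*Absence of order in the Ramsey ensemble.* We turn the dimer-heating argument of Ref. [3] into a variational bound. Tile the box with dominoes. Put each doubly occupied domino in the state $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$, and leave every other spin at $X=1$.

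There are asymptotically $p^2L^2/2$ such dominoes. Each lowers its internal energy by $\eta$ and forfeits its external bonds, whose mean total weight is at most $2p\bar J$. Since $E_R-T_RS(\rho_R)\le E_0$,

$$T_RN\ln2\ge E_R-E_0\ge\tfrac12p^2L^2(\eta-2p\bar J)-o(L^2).$$

If $\eta\ge C\sqrt p$ with $C$ large enough, then $T_R\ge4t_0$ for large $L$, and (18) applies. This proves Theorem 2(a).

*Order at low temperature.* Call a bond strong if $J_{ij}>\kappa p^{3/2}$, where $\kappa\ge C_0$, and weak otherwise. All bonds within $U$ are weak. Let $V_s$ be the set of spins that have a strong bond.

As a trial state, take a ground state of the strong bonds on $V_s$, and $X=1$ elsewhere. The Gibbs energy exceeds the trial energy by at most $TN\ln2$. Its strong-bond part is at least that of the trial state. Using (16) and $P_{ij}+\eta Z_iZ_j\le4$, we obtain

$$D\le TN\ln2+\eta\sum_{\rm weak}J_{ij}+4\sum_{\text{weak, touching }V_s}J_{ij}.$$

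By (17), the weak bonds have mean weight at most $Cp^{5/2}\kappa^{1/3}$ per site. Given that a weak bond is present, it touches $V_s$ with probability at most $C\kappa^{-2/3}$. The ergodic theorem gives, for large $L$,

$$D\le Cp^{5/2}L^2\big(Tp^{-3/2}+\eta\kappa^{1/3}+\kappa^{-1/3}\big).$$

Choose $\kappa$ large, and then $\eta$ and $Tp^{-3/2}$ small. Lemma 4 applies, which completes the proof of Theorem 2. ∎

## V. Discussion

*Relation to the dynamics.* Our theorems concern the thermal ensemble used in Refs. [1–3]. We have not shown that the unitary evolution reaches it. For $\lambda=0$, however, Proposition 2 reduces that question, as far as block magnetizations are concerned, to a question about entropy.

Let $\rho(t)$ be the exact state at time $t$. Let $S_{L_0}(t)$ be the sum of the entanglement entropies of the cells of side $L_0\ge\ell$, and put

$$\varepsilon(t)=L^{-2}\max\{0,\,S(\rho_R)-S_{L_0}(t)\}+\ln L_0/L_0 .$$

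The product of the reduced states of the cells has the same $A_{\ell/2}$ as $\rho(t)$. By energy conservation, its free energy at $T_R$ is at most $F_*+C\varepsilon(t)L^2$. Propositions 1 and 2(a) then give, at every time,

$$|A_{\ell/2}(\rho(t))-A_L(\rho_R)|\le CL^2\big(\ell^{-1/2}+\ell\,\varepsilon(t)\big)^{1/4}.$$

So if the entanglement entropy density approaches its thermal value, the length of the block spin per site is close to $m(p)$ on all scales $1\ll\ell\ll1/\varepsilon(t)$.

*Heating.* Fix $\lambda\in[1-c,1)$ and let $p\to0$. By Theorem 2(b), an ordered phase survives up to a temperature of order $p^{3/2}$. By Theorem 2(a), the Ramsey ensemble lies outside it. In this regime the loss of order is therefore due to the energy of the initial state, as proposed in Ref. [3].

*Location of the transition.* Theorem 1 is consistent with $p_c\simeq0.15$ but does not determine that value. We have not evaluated $p_+$, and our constants would place it very close to $1$. We also have no proof that $\Delta(p)$ is monotone, so re-entrant transitions are not excluded. Any such transition would have to be continuous.

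## VI. Summary

We have proved that the thermal state selected by a Ramsey pulse in the diluted two-dimensional dipolar XY model passes continuously from a disordered phase at low filling to a phase with long-range order at high filling. For the XXZ model, the boundary of the ordered region lies between two curves of the form $1-\lambda\propto\sqrt p$. Near the Heisenberg point, the ordering temperature is of order $p^{3/2}$ at every filling. The existence of order rests in each case on Proposition 1: the coherence lost beyond a length $\ell$ is at most of order $\ell^{-1/4}$, however the spins are arranged.

## Appendix A: Susceptibility bound

The use of Lee–Yang zeros to bound susceptibilities is classical [21]. We need the quantitative form (12).

Let $\mathcal Z(h)$ be the partition function of $H_0$ in $x$-fields $h_i$ with positive real parts. Couple an auxiliary spin to the block $B$ by $-\epsilon X_0M_B^x$ with $\epsilon>0$, and give it a field $h_0$. The Lee–Yang theorem shows that

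$$e^{h_0/T}\mathcal Z(h+\epsilon\mathbf 1_B)+e^{-h_0/T}\mathcal Z(h-\epsilon\mathbf 1_B)\ne0\qquad(\operatorname{Re}h_0>0).$$

This forces $|\mathcal Z(h-\epsilon\mathbf 1_B)|\le|\mathcal Z(h+\epsilon\mathbf 1_B)|$. Letting $\epsilon\to0$, we find that the holomorphic function $f(\zeta)=\mathcal M_B(\zeta r)$ has nonnegative real part for $\operatorname{Re}\zeta>0$.

On the positive axis, $f$ is real and at most $n$. The Herglotz representation therefore takes the form

$$\frac{f(\zeta)}\zeta=\int_{[0,\infty)}\frac{d\omega(s)}{\zeta^2+s^2}$$

with a positive measure $\omega$. If $\omega=0$, (12) is trivial. Otherwise, differentiating twice and using Cauchy–Schwarz shows that $\zeta/f(\zeta)$ is concave in $\zeta^2$. With $\alpha=f'(1)/f(1)$, its tangent at $\zeta=1$ gives

$$\frac\zeta n\le\frac\zeta{f(\zeta)}\le\frac1{f(1)}\Big[1+\frac{1-\alpha}2(\zeta^2-1)\Big].$$

Large $\zeta$ shows that $\alpha\le1$. Taking $\zeta=2n/f(1)$ then gives $1-\alpha\ge f(1)^2/2n^2$. Since $f'(1)=\sum_{B'}\chi_{BB'}r_{B'}$, this is (12).

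## Appendix B: The full lattice

Here we apply the standard infrared method [6–8] to the Ramsey ensemble on the torus, with $p=1$ and $\lambda=0$. All couplings are periodized.

*Temperature.* Put $h_x=\sum_jJ_{0j}X_j$ and $h_y=\sum_jJ_{0j}Y_j$. Then

$$\mathcal H_0^2=h_x^2+h_y^2-2Z_0\sum_jJ_{0j}^2Z_j .$$

Since $\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k\le1$ for $j\ne k$, we have $h_x^2+h_y^2\le\bar J^2+2\sum_jJ_{0j}^2$. So $\|\mathcal H_0\|^2\le\bar J^2+4Q+o(1)<(1.11\bar J)^2$. At the Ramsey energy, $\langle\mathcal H_0\rangle=\bar J(1-L^{-3})$. Because $1.11\tanh(1.11\times1.3)<0.993$, Eq. (11) gives $\bar J/T_R>1.3$ for large $L$.

*Infrared bound.* Let $\hat X_k=L^{-1}\sum_je^{ik\cdot j}X_j$, and put

$$g_k=\langle\hat X_k^\dagger\hat X_k\rangle,\qquad\gamma_k=\bar J^{-1}\sum_{x\ne0}|x|^{-3}\cos k\cdot x .$$

The couplings are reflection positive [7], since $|x|^{-3}=\frac2\pi\int_0^\infty s^2K_0(s|x|)\,ds$ is a positive mixture of Yukawa kernels. Gaussian domination [6,7] bounds the Duhamel function of $\hat X_k$ by

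$$b_k\le\frac T{\bar J(1-\gamma_k)}\qquad(k\ne0).$$

By (2) and the Ramsey condition, the double commutator satisfies

$$c_k=\langle[\hat X_k^\dagger,[H,\hat X_k]]\rangle=4\sum_jJ_{0j}\big(G_{0j}-\cos(k\cdot j)\langle Z_0Z_j\rangle\big)\le4\bar J .$$

The Falk–Bruch inequality [6], together with $y^2\coth^2y\le1+y^2$, gives $g_k^2\le b_k^2+b_kc_k/4T$. Hence $g_k\le1.262/(1-\gamma_k)$ whenever $k\ne0$ and $\gamma_k\ge0$.

The Ramsey condition also gives $L^{-2}\sum_k\gamma_kg_k\ge1/2$. Therefore

$$\frac{g_0}{L^2}\ge\frac12-\frac{1.262}{L^2}\sum_{k\ne0}\Big(\frac1{1-\gamma_k}-1\Big)_+ .\tag{B1}$$

*The momentum sum.* The kernel $|x|^{-3}$ is a positive mixture of Gaussians, whose lattice Fourier transforms are positive. It follows that $\gamma_{(k_1,k_2)}\le\gamma_{(k_1,0)}$. Poisson summation likewise gives $\sum_{x_2}|x|^{-3}\ge2/x_1^2$. With $s=\max(|k_1|,|k_2|)\le\pi$, we obtain

$$\bar J(1-\gamma_k)\ge4\sum_{j\ge1}\frac{1-\cos js}{j^2}=s(2\pi-s).$$

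Put $s_0=\pi-\sqrt{\pi^2-\bar J}=2.227\ldots$. The upper limit of the normalized sum in (B1) is at most

$$\frac2{\pi^2}\int_0^{s_0}\Big(\frac{\bar J}{2\pi-s}-s\Big)ds=\frac2{\pi^2}\Big(\bar J\ln\frac{2\pi}{2\pi-s_0}-\frac{s_0^2}2\Big)<0.3 .$$

So $\liminf g_0/L^2>0.12$. Since $\Delta_L=g_0/2L^2-o(1)$, we conclude that $\Delta(1)\ge0.06$.

## References

[1] M. P. Kwasigroch and N. R. Cooper, Phys. Rev. A **96**, 053610 (2017); arXiv:1708.06676.

[2] M. Block et al., *Scalable spin squeezing from finite temperature easy-plane magnetism*, arXiv:2301.09636.

[3] A. Kaplan-Lipkin et al., *Theory of scalable spin squeezing with disordered quantum dipoles*, arXiv:2512.19781.

[4] S. E. Begg, B. K. Ghosh, C. Zu, C. Zhang and M. Kolodrubetz, arXiv:2601.10703.

[5] A. Solfanelli, A. Smerzi, P. Zoller and N. Defenu, arXiv:2605.03032.

[6] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

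[7] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[8] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[9] P. Dario and C. Garban, arXiv:2311.16546.

[10] L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.

[11] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint, github.com/openai/math (2026).

[12] *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[13] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969); N. Berger, Commun. Math. Phys. **226**, 531 (2002).

[14] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[15] F. G. S. L. Brandão and A. W. Harrow, arXiv:1310.0017; S. Bravyi, A. Chowdhury, D. Gosset and P. Wocjan, arXiv:2110.15466; T. Bergamaschi, arXiv:2210.08680.

[16] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

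[17] H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).

[18] G. Gallavotti, Stud. Appl. Math. **50**, 89 (1971); C. Benassi, B. Lees and D. Ueltschi, arXiv:1510.03215.

[19] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[20] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971); see also J. Fröhlich and P.-F. Rodriguez, J. Math. Phys. **53**, 095218 (2012).

[21] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975); for a quantum application see T. Miyao, arXiv:2605.30663.
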